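\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cW{\mathcal{W}}
\def\eps{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[lemm]{Example}

\begin{document}
\title[Surfaces with $p_g=q=2$ and $K^2=7$]{Twisted one-forms and surfaces of general type with $p_g=q=2$ and $K^2=7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a surface $S$ with $p_g=q=2$, $K_S^2=7$ and $K_S$ ample is a free $\mathbb Z_3$-quotient of the symmetric square of a curve of genus $4$, unless it is fibered over an elliptic curve, or over $\mathbb P^1$ with at least three multiple fibers.
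\end{abstract}
\maketitle

\section{Introduction}
All varieties in this paper are defined over $\mathbb C$.

Minimal surfaces of general type with $p_g=q\geq 3$ are classified (see \cite{D, HP, Pi}). For $p_g=q=2$ one has $4\leq K_S^2\leq 9$. The case $K_S^2=4$ is settled in \cite{CMLP}. Du, Jiang and Zhang \cite{DJZ} settled the cases $K_S^2=5$ and $6$: there the Albanese morphism has degree at most $4$, and only the previously known constructions occur.

We consider the next case, $K_S^2=7$, where two constructions are known. Rito \cite{Ri} found surfaces with Albanese morphism of degree $2$. All of them are fibered over elliptic curves (see \cite{PePi}). Cancian and Frapporti \cite{CF} found the surfaces $\Sym^2(\widetilde C)/\mathbb Z_3$, where $\mathbb Z_3$ acts freely on a curve $\widetilde C$ of genus $4$. Pignatelli and Polizzi \cite{PiPo} showed that these have ample canonical class and Albanese morphism of degree $3$, and that the general one has no irrational pencil. We call them PP7 surfaces.

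We classify the surfaces with $K_S^2=7$ and $K_S$ ample that are not fibered over an elliptic curve or an elliptic orbifold.

\begin{theo}\label{main}
Let $S$ be a smooth projective surface with $p_g=q=2$, $K_S^2=7$ and $K_S$ ample. Then at least one of the following holds.
\begin{enumerate}
\item $S$ is a PP7 surface.
\item $S$ has a fibration onto an elliptic curve.
\item $S$ has a fibration onto $\mathbb P^1$ with three fibers whose multiplicities are divisible by $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$.
\end{enumerate}
\end{theo}

No assumption is made on the degree or the singularities of the Albanese morphism $a_S$, or on the automorphisms of $S$. Theorem \ref{main} follows from a description of the locus $V^1(\omega_S)=\{P\in\Pic^0(S)\mid H^1(\omega_S\otimes P)\neq 0\}$, which also yields an effective bound for $\deg a_S$.

\begin{theo}\label{precise}
Let $S$ be as in Theorem \ref{main}, and assume that $S$ has no irrational pencil. Then exactly one of the following holds.
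\begin{enumerate}
\item $V^1(\omega_S)=\{\cO_S,P,P^{-1}\}$ with $P$ of order $3$, and $S$ is a PP7 surface.
\item $V^1(\omega_S)=\{\cO_S,P\}$ with $P$ of order $3$, $4$ or $6$, the surface $S$ has a fibration as in Theorem \ref{main}(3), and $\deg a_S\leq 162$.
\end{enumerate}
\end{theo}

This falls short of a complete classification for $K_S^2=7$. We do not classify the fibered surfaces, and we do not treat surfaces with $(-2)$-curves. We know no example in case (2) of Theorem \ref{precise}, and we do not expect the bound $162$ to be sharp.

Here is the plan of the proof. As in \cite{CH, DJZ}, we write $a_{S*}\omega_S=\cO_A\oplus\cM$ and use the Fourier--Mukai transform of $\cM$, a sheaf $L\otimes\cI_Z$ of rank one. When $K_S^2=6$, the length of $Z$ is bounded in \cite{DJZ} by the nonnegativity of an intersection number. For $K_S^2=7$ that computation gives no absolute bound. We use instead the twisted one-forms attached to the points of $Z$.

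Suppose that there are two such forms. In Section \ref{forms} we show that, together with the global one-forms, they generate $\Omega^1_S$. This produces a normal bundle $\cN$ of rank $2$ with $c_2(\cN)=K_S^2-c_2(S)=2$. The value $K_S^2=7$ is exactly the one for which $\chi(\cN)=0$. In Section \ref{normal} we study the Fourier--Mukai transform of $\cN$ and deduce that $Z$ consists of two opposite points.

In Section \ref{symmetry} we use the fact that $-1_A$ then acts on $\cM$, and the Lefschetz fixed point formulas, to show that $\cM$ is not locally free. The same method rules out $Z=\emptyset$. Reider's theorem now gives $\deg a_S=3$, and we identify $S$ in Section \ref{pp7}. The last steps of this identification follow ideas from \cite{PRR} and \cite{Po}. The case where $Z$ is one point is treated in Section \ref{one}.

\section{Preliminaries}

\subsection{Notation and curves}
From now on $S$ is a surface as in Theorem \ref{precise}, and $K=K_S$. Thus $\chi(\cO_S)=1$, $c_2(S)=5$ and $b_2(S)=11$. Since $S$ has no irrational pencil, the Albanese morphism $a\colon S\to A$ is surjective and $A$ is a simple abelian surface. Let $d=\deg a\geq 2$. A curve is called \emph{contracted} if $a$ maps it to a point.

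Put $V=H^0(\Omega^1_A)=H^0(\Omega^1_S)$, so that $V^\vee$ is the space of constant vector fields on $A$. Fix a basis $\omega_1,\omega_2$ of $V$ and put $r=\omega_1\wedge\omega_2\in H^0(K)$. We write the group $\hat A=\Pic^0(A)=\Pic^0(S)$ additively. The twist of a sheaf $\cF$ by $p\in\hat A$ is $\cF(p)$, and $V^i(\cF)=\{p\mid H^i(\cF(p))\neq0\}$. Numerical equivalence is denoted by $\equiv$.

Let $\Gamma\subset S$ be an irreducible curve that is not contracted. Since $A$ is simple, no nonzero $\omega\in V$ restricts to zero on $\Gamma$. Hence $\Gamma$ and $a(\Gamma)$ have geometric genus at least $2$, and the Gauss map of $a(\Gamma)$ has degree at least $2$. Moreover $\hat A\to\Pic^0(\Gamma)$ has finite kernel. By adjunction and the Hodge index theorem, $K\Gamma\geq2$, and in case of equality $\Gamma$ is smooth of genus $2$ with $\Gamma^2=0$.

We shall use two standard facts (see \cite{BHPV, Re}). First, if $K\equiv D_1+D_2$ then $D_1D_2$ is even, and $D_1D_2\geq2$ if both $D_i$ are effective and nonzero. Second, by Bogomolov's theorem, a rank $2$ bundle $\cF$ on a surface with $c_1^2>4c_2$ sits in an exact sequence
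\begin{equation}\label{bogomolov}
0\to N_1\to\cF\to N_2\otimes\cI\to0.
\end{equation}
Here $\cI$ has finite colength, $N_1N_2\leq c_2(\cF)$, and $N_1-N_2$ has positive square and positive degree.

\subsection{Generic vanishing theory}
By \cite{GL, Si}, the locus $V^1(\omega_S)$ is a finite union of torsion translates of proper subtori of $\hat A$. So it is a finite set of torsion points. Hodge theory and Serre duality give
$$m(p):=h^0(\Omega^1_S(p))=h^1(K+p).$$
Put
$$Z=V^1(\omega_S)\setminus\{0\},\qquad k=\sum_{p\in Z}m(p).$$
Then $h^0(K+p)=1+m(p)$ for $p\neq0$. A \emph{twisted form} is a nonzero section of $\Omega^1_S(p)$ with $p\in Z$.

Write $a_*\omega_S=\cO_A\oplus\cM$, where $\cM$ is the kernel of the trace. It is torsion-free of rank $d-1$, with $\chi(\cM)=1$, $V^1(\cM)=Z$ and $V^2(\cM)=\emptyset$. So $\cM$ is M-regular, hence continuously globally generated \cite{PaPo}. By Riemann--Roch, $a_*K\equiv2c_1(\cM)$. Let $s_0$ span $H^0(\cM)$. Then $r,s_0$ is a basis of $H^0(K)$.

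\begin{lemm}\label{cup}
\begin{enumerate}
\item The cup product $H^0(K)\otimes H^1(\cO_S)\to H^1(K)$ has kernel $s_0\otimes H^1(\cO_S)$.
\item If $\alpha$ is a twisted form and $0\neq\omega\in V$, then $\alpha\wedge\omega\neq0$.
\item If $m(p)=1$, the pairing $H^0(K+p)\times H^1(\cO_S)\to H^1(K+p)$ is perfect.
\end{enumerate}
\end{lemm}
\begin{proof}
Part (1) holds because $H^1(\cM)=0$. If $\alpha\wedge\omega=0$, the Castelnuovo--de Franchis theorem shows that, on an \'etale cover, $\omega$ vanishes on the fibers of a fibration. A general fiber is not contracted, so this is impossible. For (3), let $0\neq\eps=\overline\omega\in H^1(\cO_S)$. The transpose of $\cup\,\eps$ is conjugate to $\wedge\,\omega\colon H^0(\Omega^1_S(p))\to H^0(K+p)$, which is nonzero by (2). Both factors of the pairing have dimension $2$, so it is perfect.
\end{proof}

Over the locus where $a$ is \'etale, write $a_*\mathbb C=\mathbb C\oplus\mathbb V$. There $\cM^\vee$ is the flat bundle associated with $\mathbb V$.

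\begin{lemm}\label{irreducible}
The local system $\mathbb V$ is irreducible. In particular the monodromy of $a$ is doubly transitive, and $\mathbb C(S)/\mathbb C(A)$ has no proper intermediate field.
\end{lemm}
\begin{proof}
Let $\pi\colon Y\to A$ be a smooth model of the Galois closure, with group $G$, and let $H\subset G$ correspond to $S$. Write $\pi_*\omega_Y=\bigoplus_\rho\rho\otimes\cM_\rho$, where $\rho$ runs over the irreducible representations of $G$. Then $\cM=\bigoplus_{\rho\neq1}\rho^H\otimes\cM_\rho$. Each nonzero summand of $\cM$ is M-regular, hence has positive Euler characteristic. Thus $\sum_{\rho\neq1}\dim\rho^H=1$.
\end{proof}

\subsection{The Fourier--Mukai transform}\label{FM}
Let $\cF$ be a vector bundle on $S$. Near $p\in\hat A$, the Fourier--Mukai transform of $Ra_*\cF$ is represented by a complex
\begin{equation}\label{complex}
\cO^{h^0}\to\cO^{h^1}\to\cO^{h^2},\qquad h^i=h^i(\cF(p)).
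\end{equation}
Its differentials vanish at $p$, and their linear parts are given by cup product (see \cite{GL}). Let $\mu_p\colon H^0(\cF(p))\otimes H^1(\cO_S)\to H^1(\cF(p))$ be the first cup product.

\begin{lemm}\label{finite}
Assume that $\chi(\cF)=0$ and that $V^0(\cF)$ is finite.
\begin{enumerate}
\item We have $V^0(\cF)\subset V^2(\cF)$.
\item If $V^2(\cF)$ is also finite, the transform is a sheaf $\cR$ of length $d\cdot\rank\cF$, placed in degree $2$, with support $V^0(\cF)=V^2(\cF)$.
\item In that case, $\mu_p$ is injective if and only if $\mathfrak m_p\cR_p=0$, and then $\cR_p$ has length $h^0=h^2$. If $h^0=1<h^2$, then $\mu_p=0$.
\end{enumerate}
\end{lemm}
\begin{proof}
If $h^0>0=h^2$, then \eqref{complex} is a square matrix whose determinant vanishes on a curve through $p$. This proves (1). In (2), the complex \eqref{complex} has cohomology of finite length, so it is the minimal resolution of $\cR_p$. The total length of $\cR$ is its Euler characteristic, which is the rank of $Ra_*\cF$.

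The dual of \eqref{complex} is the minimal resolution of $\mathrm{Ext}^2(\cR_p,\cO)$. This module is killed by $\mathfrak m_p$ if and only if $\cR_p$ is, and its presentation shows that this happens if and only if $\mu_p$ is injective. If $h^0=1<h^2$, the module is $\cO/I$, where $I$ needs $h^1\geq3$ generators. Hence $I\subset\mathfrak m_p^2$.
\end{proof}

Suppose for the rest of this subsection that $m(p)=1$ for all $p\in Z$. This is proved in Corollary \ref{lagrangian}, without using what follows.

A local generator of the zeroth cohomology sheaf of the transform of $\cM$ is a holomorphic family of sections $\mathbf s(p)\in H^0(K+p)$. We have $\mathbf s(p)\neq0$ for $p\notin Z$. At a point of $Z$ with local coordinates $x,y$, Lemma \ref{cup}(3) gives
\begin{equation}\label{expansion}
\mathbf s=xs_1+ys_2+\text{terms of higher order},
\end{equation}
where $s_1,s_2$ is a basis of $H^0(K+p)$. If $\Gamma\subset S$ and $D\subset V^0(K-\Gamma)$ are irreducible curves, then $\mathbf s$ vanishes on $\Gamma\times D$, because $h^0(K+p)=1$ for general $p\in D$.

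By \cite{CH} and \cite[Section 4]{DJZ}, there are an ample line bundle $L$ on $\hat A$ and an exact sequence
\begin{equation}\label{sequence}
0\to\cE\to F\to\cM\to0,\qquad \cE=\bigoplus_{z\in Z}\cO_A(-z),\qquad F=(-1_A)^*\widehat L^{\,\vee}.
\end{equation}
The bundle $F$ has $h^0(F(p))=1$ and no higher cohomology, for every $p$. Moreover
$$\delta:=h^0(L)=\rank F=d-1+k,\qquad c_1(\cM)^2=2\delta.$$
On each fiber, the dual of $\cE\to F$ is the restriction $H^0(L')\to H^0(L'|_Z)$ for some $L'\equiv L$. On a simple abelian surface, Reider's theorem \cite{Re} says that $L'$ is base point free if $\delta\geq3$ and very ample if $\delta\geq5$. This proves the following.

\begin{lemm}\label{reider}
The sheaf $\cM$ is locally free if $k=0$, if $k=1$ and $d\geq3$, or if $k=2$ and $d\geq4$.
\end{lemm}

\subsection{The PP7 surfaces}
\begin{exam}[\cite{CF, PiPo}]\label{example}
Let $C$ be a smooth curve of genus $2$, and let $\widetilde C\to C$ be the \'etale cover given by a surjection $\chi\colon\pi_1(C)\to\mathbb Z_3$. The diagonal action of $\mathbb Z_3$ on $\Sym^2\widetilde C$ is free, and the quotient is a PP7 surface. It is a triple cover of $\Sym^2C$, simply branched along the diagonal. The orbifold fundamental group of $\Sym^2C$, with order $2$ along the diagonal, is $(\pi_1(C)\times\pi_1(C))\rtimes\mathbb Z_2$. It acts on the fiber $\mathbb Z_3$ of the triple cover as follows: $(g,h)$ acts by adding $\chi(g)-\chi(h)$, and the generator of $\mathbb Z_2$ acts by $-1$.
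\end{exam}

\section{Twisted one-forms and the cotangent bundle}\label{forms}

In this section and the next we assume $k\geq2$. Let $\alpha\in H^0(\Omega^1_S(u))$ and $\beta\in H^0(\Omega^1_S(w))$ be twisted forms, linearly independent if $u=w$. Consider the evaluation map
$$\cW:=(V\otimes\cO_S)\oplus\cO_S(-u)\oplus\cO_S(-w)\to\Omega^1_S.$$
Let $\widetilde S\to S$ be the abelian \'etale cover defined by the group generated by $u$ and $w$. On $\widetilde S$ the bundle $\cW$ is trivial, and $\omega_1,\omega_2,\alpha,\beta$ are linearly independent closed forms. In particular:
\begin{equation}\label{norelation}
\text{no numerically trivial line bundle maps nontrivially to }\ker(\cW\to\Omega^1_S).
\end{equation}

\begin{prop}\label{generation}
The map $\cW\to\Omega^1_S$ is surjective.
\end{prop}
\begin{proof}
Let $\Omega'\subset\Omega^1_S$ be the reflexive hull of the image. Write $\det\Omega'=D=K-\Delta$, where $\Delta$ is the largest divisor on which all wedge products of the four forms vanish. On a suitable blow-up of $S$, the image of $\cW$ in the pull-back of $\Omega'$ is a rank $2$ bundle $\cQ$. We have $c_1(\cQ)^2\leq D^2$.

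\emph{Step 1: $c_2(\cQ)\geq2$.} The determinant of $V\otimes\cO\to\cQ$ vanishes along some curve $\Gamma$ that is not contracted. Otherwise we could write $\alpha=f_1\omega_1+f_2\omega_2$ with $f_1,f_2$ regular away from the contracted curves. By normality of the Stein factorization of $a$, they would be sections of $\cO_S(u)$, hence zero.

At a general point of $\Gamma$, the kernel of $V\to\cQ$ is the conormal line of $a(\Gamma)$. So a general $\omega\in V$ has at least two isolated zeros as a section of $\cQ$. After base change to $\widetilde S$ the bundle $\cQ$ is globally generated, and isolated zeros persist when the section is made general. Hence $c_2(\cQ)\geq2$.

\emph{Step 2: $1\leq c_1(\cQ)^2-c_2(\cQ)\leq D^2-c_2(\Omega')$.} After base change to $\widetilde S$, the four forms define a morphism $\mathbb P(\cQ)\to\mathbb P^3$ of degree $(c_1(\cQ)^2-c_2(\cQ))\deg(\widetilde S/S)\geq0$. In particular $c_1(\cQ)^2>0$, so the image contains a $2$-dimensional family of lines. If the degree were zero, the image would be a plane, contrary to the independence of the forms. On $\mathbb P(\Omega')$, the base locus of the four forms lies in finitely many fibers, so $\cO(1)$ is nef. This gives the second inequality.

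\emph{Step 3: $\Delta=0$.} Suppose $\Delta\neq0$. We have $7=D^2+D\Delta+K\Delta$, where $D^2\geq3$ by Steps 1 and 2, the number $D\Delta$ is even and positive, and $K\Delta\geq1$. Hence $D\Delta=2$, and $(D^2,K\Delta,\Delta^2)$ is $(3,2,0)$ or $(4,1,-1)$. The sheaf $\cC=\Omega^1_S/\Omega'$ is a pure $\cO_\Delta$-module. Riemann--Roch gives $\chi(\Omega^1_S)=-3$ and $\chi(\Omega')=1-c_2(\Omega')$. By Step 2,
$$\chi(\cC)=c_2(\Omega')-4\leq D^2-5.$$

In the first case, some component of $\Delta$ is not contracted, since $\Delta^2=0$. So $\Delta$ is a smooth curve of genus $2$. The bundle $\Omega^1_S|_\Delta$ is an extension of line bundles of degrees $0$ and $2$, so its quotient $\cC$ has degree at least $0$. This contradicts $\chi(\cC)\leq-2$.

In the second case, $\Delta$ is a contracted integral curve of arithmetic genus $1$. Since $\chi(\cO_\Delta(-\Delta))=1>\chi(\cC)$, the conormal bundle maps to zero in $\cC$. So all four forms restrict to zero on $\Delta$. Near $\Delta$ the twists are trivial, and the forms are $df_1,\dots,df_4$ with $f_i\in\cI_\Delta$. As $h^0(\cO_\Delta(-\Delta))=1$, after a linear change we may assume $f_2,f_3,f_4\in\cI_\Delta^2$. Then every $df_i\wedge df_j$ vanishes on $2\Delta$, contrary to the definition of $\Delta$.

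\emph{Step 4.} The cokernel of $\cW\to\Omega^1_S$ now has finite length $l$. The dual of the kernel is a rank $2$ bundle with $c_1\equiv K$ and $c_2=K^2-c_2(S)-l=2-l$. If $l>0$, it sits in a sequence \eqref{bogomolov}, and $N_1N_2\leq0$ by parity. On $\widetilde S$ the line bundle $N_2$ is generated by its sections outside a finite set, so it is nef. In
$$N_1N_2=N_2^2+N_2(N_1-N_2)$$
both terms are then nonnegative, hence zero. The Hodge index theorem gives $N_2\equiv0$, contradicting \eqref{norelation}.
\end{proof}

We define the \emph{normal bundle} $\cN$ of the pair $(\alpha,\beta)$ by
$$0\to T_S\to\cW^\vee\to\cN\to0.$$
Put $c=u+w$. Then
$$\det\cN=K+c,\qquad c_2(\cN)=2,\qquad\chi(\cN)=0.$$
Since $H^0(T_S)=0$, we have $V^\vee\subset H^0(\cN)$. For a basis $v,v'$ of $V^\vee$, the section $v\wedge v'\in H^0(K+c)$ equals $\alpha\wedge\beta$ up to a nonzero constant.

The next argument is the usual Chern class obstruction for Lagrangian surfaces (compare \cite{BNP}).

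\begin{coro}\label{lagrangian}
We have $m(p)=1$ for all $p\in Z$. In particular $u\neq w$. If $c=0$, then $\alpha\wedge\beta$ is not a nonzero multiple of $r$.
\end{coro}
\begin{proof}
If $m(p)\geq2$, the map $H^0(\Omega^1_S(p))\otimes V\to H^0(K+p)$ has a kernel, since $2m(p)>m(p)+1$. We get a relation $\alpha\wedge\omega_1+\beta\wedge\omega_2=0$, with $\alpha,\beta$ independent by Lemma \ref{cup}(2). Such a relation, or a relation $\alpha\wedge\beta=\lambda r$ with $\lambda\neq0$, defines a nondegenerate alternating form on $\cW^\vee$ for which $T_S$ is Lagrangian. Then $\cN$ is a twist of $\Omega^1_S$ by a torsion line bundle, and $c_2(\cN)=5$, a contradiction.
\end{proof}

\begin{coro}\label{curves}
The surface $S$ contains no rational curve and no effective divisor $\Gamma$ with $K\Gamma=1$. Hence every effective divisor $\Gamma$ with $0<K\Gamma\leq3$ is integral.
\end{coro}
\begin{proof}
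The bundle $\Omega^1_{\widetilde S}$ is globally generated, so there is no rational curve. A curve with $K\Gamma=1$ is contracted, so $u$ and $w$ are trivial on it. Then $K|_\Gamma$ is globally generated of degree $1$, and $\Gamma$ is rational.
\end{proof}

\section{The cohomology of the normal bundle}\label{normal}

We keep the notation of Section \ref{forms}. Our aim is the following.

\begin{theo}\label{opposite}
If $k\geq2$, then $Z=\{u,-u\}$ and $k=2$. Moreover $d\geq3$, and $\alpha\wedge\beta$ is a nonzero multiple of $s_0$.
\end{theo}

\begin{lemm}\label{rigid}
If $N$ is a line bundle with $(N^2,KN)=(0,2)$ or $(1,3)$, then $V^0(N)$ is finite.
\end{lemm}
\begin{proof}
Otherwise there is a one-parameter family of curves $\Gamma_p\in|N+p|$, with $p$ varying. They are integral by Corollary \ref{curves}. If $N^2=0$, they are fibers of a fibration. They are not linearly equivalent, so the base is irrational, which is excluded.

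If $N^2=1$, fix a member $\Gamma$. Every other $\Gamma_p$ meets $\Gamma$ in one smooth point $x_p$, with $\cO_\Gamma(x_p)=(N+p)|_\Gamma$. This point moves, because $\hat A\to\Pic^0(\Gamma)$ has finite kernel. So the image of $\hat A$ contains the differences of general points of $\Gamma$. These generate $\Pic^0(\Gamma)$, which has dimension $p_a(\Gamma)=3$. This is absurd.
\end{proof}

\subsection{Sections vanishing along a curve}
For $0\neq v\in V^\vee$, let $N_v\geq0$ be the divisorial part of the zero scheme of $v\in H^0(\cN)$. A section $\sigma$ of $\cN(p)$ with $\sigma\wedge v=0$ comes from $H^0(N_v+p)$.

\begin{lemm}\label{zeros}
Assume that $\alpha\wedge\beta\neq0$ and $N:=N_v\neq0$. Let $n\in H^0(N)$ be the equation of $N$. Then:
\begin{enumerate}
\item $\chi(N)=0$, and $H^0(\cO_\Gamma(\Gamma))\neq0$ for every component $\Gamma$ of $N$;
\item $n\cup\eps=0$ for some $0\neq\eps\in H^1(\cO_S)$;
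\item $V^0(N)$ is finite.
\end{enumerate}
\end{lemm}
\begin{proof}
We have a sequence $0\to\cO_S(N)\to\cN\to N'\otimes\cI\to0$. The quotient is generated by $\cW^\vee/\cO_Sv$, that is, by three sections $n_0,n_u,n_w$ of $N'$, $N'-u$, $N'-w$. They satisfy
\begin{equation}\label{relation}
n_0\omega+n_u\alpha+n_w\beta=0,
\end{equation}
where $\omega\in V$ spans the annihilator of $v$. All three are nonzero, by Lemma \ref{cup}(2) and because $\alpha\wedge\beta\neq0$. By \eqref{norelation} we have $N'\not\equiv0$, so $NN'\geq2$. As $c_2(\cN)=2$, we get $NN'=2$ and $\cI=\cO_S$. Thus $\chi(N)=0$ and $N^2+N'^2=3$.

Along $N$, the section $v$ lies in $T_S|_N$, and $da$ maps it to the constant vector field $v$. Since $A$ is simple, it is tangent to no component $\Gamma$ of $N$. Differentiating the equation of $\Gamma$ along $v$ gives a nonzero section of $\cO_\Gamma(\Gamma)$. This proves (1) and shows that $N$ is nef.

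Suppose $N'^2=0$. Then $n_0,n_u,n_w$ define a fibration of $\widetilde S$. On a general fiber, \eqref{relation} has constant coefficients, so some form $\omega+\lambda\alpha+\lambda'\beta$ comes from the base. The space of forms coming from the base is stable under the Galois group, so it contains $\omega$. This is impossible. Hence $N^2\in\{0,1,2\}$ and $KN=N^2+2$. By Corollary \ref{curves}, $N$ is reduced: the only other possibility is $N=2\Gamma$ with $N^2=2$.

Let $\nu\in H^0(\cO_N(N))$ be the derivative of $n$ along $v$, and let $\eps\in H^1(\cO_S)$ be its coboundary. Then $n\cup\eps=0$. The section $\nu\cdot r|_N$ of $\omega_N$ is a nonzero multiple of $\omega|_N$. So the Serre pairing of $\eps$ with $r\wedge\overline\omega$ is a nonzero multiple of $\int_N\omega\wedge\overline\omega\neq0$. This proves (2).

By Lemma \ref{rigid}, it remains to prove (3) when $N^2=2$ and $N'^2=1$. There is an exact sequence
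$$0\to N'^{-1}\to\cO_S\oplus\cO_S(-u)\oplus\cO_S(-w)\xrightarrow{(\omega,\alpha,\beta)}\Omega^1_S\to\cO_N\to0.$$
Both $N$ and $N'$ are nef and big, so $H^1(p-N')=0$ and $H^0(\cO_N(p))=0$ for $p\neq0$. Therefore $Z=\{u,w\}$.

The divisors $\Gamma_0,\Gamma_u,\Gamma_w$ of $n_0,n_u,n_w$ are distinct integral curves with $K\Gamma_i=3$. By Corollary \ref{curves}, no member of any $|K+p|$ contains two of them. Suppose that $V^0(N)$ contains an irreducible curve $D$. Then $V^0(K-\Gamma_i)$ contains a translate $D_i$ of $D$, and $\mathbf s$ vanishes on $\Gamma_i\times D_i$. Hence $D_i\cap D_j\subset Z$ for $i\neq j$.

Let $p\in D_i\cap D_j$. Each of $\Gamma_i,\Gamma_j$ lies in exactly one member of the pencil $|K+p|$, and the two members differ. Evaluate \eqref{expansion} at a general point of $\Gamma_i$. It shows that $D_i$ is smooth at $p$, with tangent direction corresponding to the member containing $\Gamma_i$. So $D_i$ and $D_j$ meet transversally, and $D^2\leq2$. As $\hat A$ is simple, $D$ is a theta divisor, and all three curves $D_i$ pass through $u$ and $w$. But at most $D^2=2$ translates of a theta divisor pass through two distinct points.
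\end{proof}

\subsection{The case $\alpha\wedge\beta\neq0$}
Suppose $\alpha\wedge\beta\neq0$. Every $N_v$ is contained in the divisor of $\alpha\wedge\beta$, so there are only finitely many divisors $N_v$. Let $0\neq\sigma\in H^0(\cN(p))$. If $h^0(K+c+p)=1$, then $\sigma\wedge v=0$ for some $v\neq0$, and $p\in V^0(N_v)$. So $V^0(\cN)$ is finite by Lemma \ref{zeros}. Since $\cN^\vee\otimes K=\cN(-c)$, so is $V^2(\cN)$.

Lemma \ref{finite} now gives a sheaf $\cR$ of length $2d$. By duality, the complexes \eqref{complex} at $0$ and at $-c$ are dual to each other. Hence $\mu_0$ is injective if and only if $\mu_{-c}$ is.

We record one consequence of Lemma \ref{cup}(1):
\begin{equation}\label{special}
\begin{gathered}
\text{if $\mu_{-c}$ is not injective, then}\\
\text{some $0\neq\sigma\in H^0(\cN(-c))$ satisfies $\sigma\wedge V^\vee\subset\mathbb Cs_0$.}
\end{gathered}
\end{equation}
Indeed, take a nontrivial relation $\sigma_1\cup\eps_1+\sigma_2\cup\eps_2=0$, where $\eps_1,\eps_2$ is a basis of $H^1(\cO_S)$, and wedge it with the elements of $V^\vee$.

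\begin{prop}\label{sum}
If $\alpha\wedge\beta\neq0$, then $u+w=0$.
\end{prop}
\begin{proof}
Suppose $c\neq0$. We first show that $\mu_{-c}$ is not injective. If it were, then $h^0(\cN(-c))=h^2(\cN(-c))=h^0(\cN)\geq2$. As $h^0(K)=2$, there would be nonzero $\sigma\in H^0(\cN(-c))$ and $v\in V^\vee$ with $\sigma\wedge v=0$. Then $N_v\neq0$, because $c\neq0$. By Lemma \ref{zeros}(2), $\mu_0$ is not injective, a contradiction.

Take $\sigma$ as in \eqref{special}. Choose a basis $v,v'$ with $\sigma\wedge v=0$ and $\sigma\wedge v'=s_0$. Put $N=N_v\neq0$, and let $C_0$ be the divisor of $s_0$. The section $\sigma$ defines a divisor $N^*\in|N-c|$ with $N^*\leq C_0$.

We also have $N\leq C_0$. Indeed, Lemmas \ref{zeros} and \ref{finite}(1) give a nonzero $n'\in H^0(K-N)$. The product $nn'$ is killed by some $\eps\neq0$, so it is a multiple of $s_0$.

Remove the common part of $N$ and $N^*$, and call the remaining divisors $\Gamma$ and $\Gamma^*$. They are nonzero, $\Gamma-\Gamma^*\sim c$, and $\Gamma+\Gamma^*\leq C_0$. By Corollary \ref{curves} we get $K\Gamma=K\Gamma^*=2$, and both curves are integral. By Lemma \ref{zeros}(1), $\Gamma^2=0$ and $\cO_\Gamma(\Gamma)$ is trivial.

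So $\Gamma$ and $\Gamma^*$ are disjoint. Since $c$ is torsion, they are the supports of two fibers of a fibration, whose base must be $\mathbb P^1$. The multiplicity of the fiber supported on $\Gamma$ is the order of $\cO_\Gamma(\Gamma)$ (see \cite[III.8]{BHPV}), which is $1$. Thus $\Gamma$ is a whole fiber, and so is $\Gamma^*\equiv\Gamma$. Then $\Gamma\sim\Gamma^*$, contradicting $c\neq0$.
\end{proof}

\subsection{The case $\alpha\wedge\beta=0$ cannot occur}
\begin{prop}\label{nonzero}
We have $\alpha\wedge\beta\neq0$.
\end{prop}
\begin{proof}
Suppose $\alpha\wedge\beta=0$. Then $\gamma\wedge\alpha=0$ for every twisted form $\gamma\in H^0(\Omega^1_S(p))$. Otherwise also $\gamma\wedge\beta\neq0$, and Proposition \ref{sum} would give $u=-p=w$.

By the Castelnuovo--de Franchis theorem, $\alpha$ and $\beta$ come from the base of a fibration of $\widetilde S$. So the zero divisor $\Gamma_u$ and the polar divisor $\Gamma_w$ of $\alpha/\beta$ are disjoint and invariant under the foliation defined by $\alpha$. They are nonzero since $u\neq w$. The relation between $\alpha$ and $\beta$ is a line subbundle of $\cN^\vee$ contained in $\cO_S(-u)\oplus\cO_S(-w)$. Dually,
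$$0\to N\to\cN\to N'\to0,\qquad V^\vee\subset H^0(N),$$
where $N'$ is algebraically equivalent to $\Gamma_u$ and $\Gamma_w$. We have $N'^2=0$ and $KN'=NN'=2$, so $\Gamma_u$ and $\Gamma_w$ are smooth curves of genus $2$.

The class $G=K-\Gamma_u-\Gamma_w$ has $KG=3$ and $G^2=-1$. An effective divisor numerically equivalent to $G$ is therefore integral. Hence there is at most one, and it has no nontrivial first-order deformation.

We claim that $V^0(N)$ is finite. Otherwise it contains an irreducible curve $D$, with translates $D_u\subset V^0(K-\Gamma_u)$ and $D_w\subset V^0(K-\Gamma_w)$. Suppose that $p\in D_u\cap D_w\cap Z$. Then $H^0(K+p)=\gamma\wedge V$, and $\gamma$ defines the same foliation as $\alpha$. No nonzero $\omega\in V$ vanishes on the invariant curve $\Gamma_u$, so $\gamma\wedge\omega$ vanishes along $\Gamma_u$ only if $\gamma$ does. The same holds for $\Gamma_w$. Thus $h^0(G+p)=2$, which is impossible.

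So $\mathbf s$ is nowhere zero on the scheme $D_u\cap D_w$, and over this scheme it defines a family of divisors in the classes $G+p$. Therefore $D_u\cap D_w$ has length at most $1$. But $D^2\geq2$, which proves the claim.

By the claim and Lemma \ref{rigid}, Lemma \ref{finite} applies to $K-N$, and $h^2(K-N)\geq2$. So there is a curve $\Gamma\in|K-N|$, integral with $\Gamma^2=0$. If $h^0(K-N)=1$, its equation is killed by all of $H^1(\cO_S)$. Then $h^0(\cO_\Gamma(\Gamma))\geq2$, which is absurd. If $h^0(K-N)\geq2$, then $S$ has a fibration onto $\mathbb P^1$ with fibers of genus $2=q(S)$. By Beauville's lemma in the appendix of \cite{D}, such a fibration is birationally a product, and $S$ is not of general type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opposite}]
By Propositions \ref{sum} and \ref{nonzero}, any two distinct points of $Z$ are opposite. With Corollary \ref{lagrangian}, this gives $Z=\{u,-u\}$ and $k=2$. If $d=2$, the covering involution acts by $-1$ on $\alpha$ and $\beta$. Then $\alpha\wedge\beta$ is invariant, hence a multiple of $r$, contrary to Corollary \ref{lagrangian}. So $d\geq3$.

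Suppose that $\alpha\wedge\beta\notin\mathbb Cs_0$. Then every $N_v$ is zero, by Lemmas \ref{zeros}(2) and \ref{cup}(1), because $n$ divides $\alpha\wedge\beta$. So for nonzero $\sigma\in H^0(\cN(p))$ and $v\in V^\vee$, the equation $\sigma\wedge v=0$ forces $p=0$ and $\sigma\in\mathbb Cv$. In particular $\cR$ is supported in $\{0,u,-u\}$.

For $p=\pm u$ we have $h^0(K+p)=2$. Hence $h^0(\cN(p))\leq1$, and a nonzero section satisfies $\sigma\wedge V^\vee=H^0(K+p)$. So $\mu_p$ is injective by Lemma \ref{cup}(3). For $p=0$ we get $h^0(\cN)\leq1+h^0(K)=3$, and $\mu_0$ is injective by \eqref{special}. Lemma \ref{finite} now gives $2d\leq3+1+1$, a contradiction.
\end{proof}

\section{The symmetry induced by $-1_A$}\label{symmetry}

In this section we assume $Z=-Z$. By Theorem \ref{opposite} there are three cases: $k=0$; $k=1$ and $Z$ is a point of order $2$; or $k=2$.

Changing the origin of $A$ twists $L$ by a numerically trivial line bundle, so we may assume that $L$ is symmetric. Then $\iota=-1_A$ acts on $F$. Let $f_p$ span $H^0(F(p))$. The subsheaf $\cE$ of \eqref{sequence} is generated by the $f_z$ with $z\in Z$. So it is stable under $\iota$, and $\iota$ acts on $\cM$.

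The following lemma does not use $Z=-Z$. When $\delta=1$, it is the classical fact that theta functions of order two are even.

\begin{lemm}\label{even}
The involution $\iota$ acts by $+1$ on $H^0(\Sym^2F)$ and by $-1$ on $H^0(\bigwedge^2F)$.
\end{lemm}
\begin{proof}
Since no twist of $F$ has higher cohomology, \cite[Theorem 2.5]{PaPo} says that the products $f_p\otimes f_{-p}$ span $H^0(F\otimes F)$. We have $\iota^*f_p=\lambda_pf_{-p}$ with $\lambda_p\lambda_{-p}=1$. So $\iota^*(f_p\otimes f_{-p})=f_{-p}\otimes f_p$.
\end{proof}

If $\cM$ is locally free, or if $k\leq1$, there is an exact sequence
\begin{equation}\label{sym}
0\to\textstyle\bigwedge^2\cE\to\cE\otimes F\to\Sym^2F\to\Sym^2\cM\to0.
\end{equation}
If $\cM$ is locally free, there is also an exact sequence
\begin{equation}\label{alt}
0\to\Sym^2\cE\to\cE\otimes F\to\textstyle\bigwedge^2F\to\bigwedge^2\cM\to0.
\end{equation}
The bundle $\cE\otimes F$ has no higher cohomology. So the obstruction to lifting a section of $\Sym^2\cM$ lies in $H^2(\bigwedge^2\cE)$, and for $\bigwedge^2\cM$ it lies in $H^2(\Sym^2\cE)$. In particular, when $k\leq1$, every section of $\Sym^2\cM$ is $\iota$-invariant.

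\begin{lemm}\label{lefschetz}
Let $j$ be an involution of $S$ with $a\circ j=\iota\circ a$, and write $j^*s_0=\tau s_0$ with $\tau=\pm1$. Let $D$ be the union of the fixed curves of $j$. Then $D$ is contracted, $D^2$ is odd, and $D^2\geq2\tau-3$.
\end{lemm}
\begin{proof}
The fixed locus lies over $A[2]$. Let $\kappa$ be the number of isolated fixed points. Let $t$ be the trace of $j$ on the orthogonal complement of $a^*H^2(A)$ in $H^2(S)$. This space has Hodge numbers $(1,3,1)$, so $t$ is odd and $t\leq2\tau+3$. The holomorphic and topological Lefschetz formulas read
$$4+\tau=\tfrac14(\kappa-KD),\qquad16+t=\kappa-KD-D^2.$$
Hence $D^2=4\tau-t$.
\end{proof}

\begin{theo}\label{nonfree}
If $Z=-Z$, then $\cM$ is not locally free.
\end{theo}
\begin{proof}
Suppose that $\cM$ is locally free. By duality, $a_*\cO_S=\cO_A\oplus\cM^\vee$ and $R^1a_*\cO_S=0$. So every contracted curve is smooth and rational. Let $Q\in H^0(\Sym^2\cM)$ be the trace form $Q(x,y)=\Tr(xy)$ on $\cM^\vee$.

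\emph{The case $k\leq1$.} Choose the sign of the action of $\iota$ on $F$ so that $s_0\in H^0(\cM)$ is invariant, and put $h=s_0/r$. The forms $\Tr(xy)$ and $\Tr(hxy)$ are regular on $\cO_A\oplus\cM^\vee$. Their blocks are constants, the section $s_0$, and sections of $\Sym^2\cM$. So both forms are $\iota$-invariant, and hence so is the characteristic polynomial of $h$.

By Lemma \ref{irreducible}, $h$ generates $\mathbb C(S)$ over $\mathbb C(A)$. Thus $\iota$ lifts to an involution $j$ that fixes $h$, and $j$ is biregular because $S$ is minimal. Lemma \ref{lefschetz} with $\tau=1$ gives $D\neq0$ and $D^2\geq-1$. But $D$ is a disjoint union of smooth rational curves on a minimal surface of general type, so $D^2\leq-2$.

\emph{The case $k=2$.} Here $a$ is finite, by Corollary \ref{curves}. By Lemma \ref{lefschetz}, it suffices to show that $\iota$ lifts to an involution of $S$. We do this in two steps.

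\emph{Step 1: $\iota^*\mathbb V\cong\mathbb V$.} The extension class of \eqref{sequence} has two components, in $H^1(\cM^\vee(\mp u))=H^1(\cO_S(\mp u))$. They are multiples of $\overline\alpha$ and $\overline\beta$. The class of \eqref{sym} is their product. So the obstruction to lifting $Q$ is a multiple of $\Tr(\overline\alpha\cup\overline\beta)\in H^2(\cO_A)$. It vanishes because $\alpha\wedge\beta\in\mathbb Cs_0$. Hence $Q$ is $\iota$-invariant, and so is the branch curve $B$.

Let $\nabla$ be the flat connection on $\cM^\vee$ over $A\setminus B$. The operator
$$T(x,y)=Q(x,\nabla y)=\Tr(x\,dy)\in\Omega^1_A$$
is regular on all of $A$. It is $\cO_A$-linear in $x$, and $T(x,y)+T(y,x)=dQ(x,y)$. So $\iota^*T-T$ is an anti-invariant element of $H^0(\bigwedge^2\cM)\otimes V$. As $\iota$ acts on $V$ by $-1$, its coefficients are invariant sections of $\bigwedge^2\cM$. By Lemma \ref{even} and \eqref{alt}, such sections form a space of dimension at most $h^2(\Sym^2\cE)=1$.

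Therefore $\iota^*\nabla=\nabla+\theta\otimes\omega$, where $0\neq\omega\in V$ and $\theta$ is an endomorphism that is skew for $Q$. Both connections are flat, so $\nabla\theta\wedge\omega=0$. In a flat frame, the entries of $\theta$ are thus algebraic functions $g$ with $dg\wedge\omega=0$. Since $\omega$ vanishes on no curve of $A$, they are constant. By Lemma \ref{irreducible}, $\theta$ is a scalar, and being skew it is zero.

\emph{Step 2: the lift.} Fix $y\in A\setminus B$. The group $\pi_1(A\setminus B,y)$ acts on $X=a^{-1}(y)$ and, through $\iota$, on $X'=a^{-1}(-y)$. The two actions are doubly transitive and have the same character. So there are exactly two orbits on $X\times X'$. Regard one of them as an incidence relation. Each point of $X$ or $X'$ is incident to $b$ points of the other set, where $0<b<d$. Two distinct points are both incident to $b(b-1)/(d-1)$ points. Hence the incidence matrix $I$ satisfies
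$$I^tI=e\cdot\mathrm{id}\ \text{ on }\mathbb V,\qquad e=b-\frac{b(b-1)}{d-1}=\frac{b(d-b)}{d-1}\in\mathbb Z_{>0}.$$

Since $d\geq3$ and $e$ is an integer, $b\neq d/2$. The two orbits correspond to the two components of $\{(x,x')\mid a(x')=-a(x)\notin B\}$. These have different degrees over $A$, so each is preserved by $(x,x')\mapsto(x',x)$. Thus $I$ defines a morphism $\mathbb V_{\mathbb Q}\to\iota^*\mathbb V_{\mathbb Q}$ with $\iota^*I\circ I=e$. Let $i\colon A\setminus B\to A$ be the inclusion. As $a$ is finite, $a_*\mathbb Q=\mathbb Q\oplus i_*\mathbb V_{\mathbb Q}$, so $H^2(A,i_*\mathbb V_{\mathbb Q})$ has dimension $5$. On this space $I$ induces an endomorphism with square $e$. Taking determinants, we see that $e$ is a square.

Let $g\neq1$ be the local monodromy around a component of $B$, with cycles of lengths $l_i$ on $X$. A general $\omega\in V$ is conormal to this component at two or more general points. Over each of them, $\omega$ has $\sum(l_i-1)$ zeros on $S$, counted with multiplicity. All zeros of $\omega$ are isolated, so $2\sum(l_i-1)\leq c_2(S)=5$. Thus $g$ moves at most $4$ points of $X$, and the same number of points of $X'$.

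If $gx\neq x$, then $g$ moves each of the $2e$ points of $X'$ that are incident to exactly one of $x$ and $gx$. So $e\leq2$, and hence $e=1$. This means $b=1$ or $b=d-1$. One of the two components is then the graph of a birational involution of $S$ lifting $\iota$, which is biregular.
\end{proof}

\begin{coro}\label{cases}
If $Z=-Z$, then $k=2$, $d=3$ and $\delta=4$.
\end{coro}
\begin{proof}
By Lemma \ref{reider} and Theorems \ref{opposite} and \ref{nonfree}, it only remains to exclude $k=1$ and $d=2$. In that case $\cM=H\otimes\cI_x$, where $H^2=4$ and $\iota(x)=x$. The double cover has a non-rational singularity over $x$, so the branch curve $B\in|2H|$ has multiplicity at least $3$ there. Its equation is a section of $\Sym^2\cM=H^2\otimes\cI_x^2$, so it is invariant. As $\iota$ acts trivially on the fiber of $H^2$ at $x$, the multiplicity is even.

Let $m_i$ be the multiplicities occurring in the canonical resolution, and put $k_i=\lfloor m_i/2\rfloor$. Then $1=\chi(\cO_S)=2-\frac12\sum k_i(k_i-1)$ (see \cite[V.22]{BHPV}). So $x$ is a quadruple point, and all other $k_i$ equal $1$. The canonical class of the resolution is the pull-back of $H-\ell$, where $\ell$ is the exceptional curve of the blow-up of $x$. This class is nef, because $\cM$ is continuously globally generated. Hence $K^2=2(H-\ell)^2=6$, a contradiction.
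\end{proof}

\section{Characterization of PP7 surfaces}\label{pp7}

\begin{theo}\label{identification}
If $k\geq2$, then $S$ is a PP7 surface.
\end{theo}
\begin{proof}
By Theorem \ref{opposite} we have $Z=-Z$. So $\cM$ has rank $2$, it is not locally free, and $c_1(\cM)^2=8$.

\emph{Step 1: the Stein factorization.} Let $\cG=\cM^{\vee\vee}$, and let $l\geq1$ be the length of $\cG/\cM$. Riemann--Roch gives $c_2(\cG)=3-l$. If $l\geq2$, then $\cG$ sits in a sequence \eqref{bogomolov}. The line bundle $N_2$ is ample, because $\cM$ is continuously globally generated, and $N_1-N_2$ is ample too. Then $N_1N_2>N_2^2\geq2$, a contradiction. So $l=1$ and $c_2(\cG)=2$.

Let $S\to\overline S\to A$ be the Stein factorization. By duality $R^1a_*\cO_S$ has length $l=1$, and $S$ contains no rational curve. So exactly one curve $E$ is contracted, and it is smooth and elliptic. The singular point of $\overline S$ is simple elliptic, hence Gorenstein with discrepancy $-1$. Miranda's formula \cite{Mi} for the flat triple cover $\overline S\to A$ gives
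$$K_{\overline S}^2=2c_1(\cG)^2-3c_2(\cG)=10.$$
So $E^2=-3$, and the singularity is the cone over a smooth plane cubic (see \cite{Sa}).

\emph{Step 2: the branch curve.} Let $x=a(E)$. The singularity has multiplicity $3=d$, so $\mathfrak m_x$ generates a reduction of its maximal ideal. Thus $\mathfrak m_x\cO_S=\cO_S(-E)$. Let $A'\to A$ be the blow-up of $x$, with exceptional curve $\ell$. We obtain a finite triple cover $f\colon S\to A'$ with $f^*\ell=E$.

The ramification divisor $R\sim K-E$ of $f$ has no contracted component, and $KR=4$, $R^2=-2$. If $R$ were not integral, it would be a sum of two curves of self-intersection $0$, and $R^2\geq0$. So $R$ is integral of arithmetic genus $2$, hence smooth. It maps birationally onto the branch curve $C\subset A'$ of $f$. We have $C\ell=RE=6$, so $C\equiv2c_1(\cM)-6\ell$. Then $p_a(C)=2$, so $C$ is smooth of genus $2$.

The image $B\subset A$ of $C$ has $B^2=32$ and multiplicity $6$ at $x$. As $6^2>32$, the reflection of $A$ in $x$ preserves $B$. It acts by $-1$ on $H^0(\omega_C)$, so it induces the hyperelliptic involution of $C$. It also fixes $\ell$ pointwise. Hence $C$ meets $\ell$ transversally, at its six Weierstrass points.

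The isogeny $J(C)\to A$ therefore kills all points of order $2$. Its degree is $B^2/2=16$. So $A\cong J(C)$, and $B$ is the image of the map $y\mapsto2y-K_C$. In other words, the pair $(A',C)$ is $\Sym^2C$ with its diagonal (compare \cite[Section 2]{PRR}).

\emph{Step 3: the monodromy} (compare \cite{Po}). The cover $f$ is given by a transitive action of $(\pi_1(C)\times\pi_1(C))\rtimes\mathbb Z_2$ on three letters, in which the generator of $\mathbb Z_2$ acts as a transposition $t$. Let $H$ be the image of the first factor $\pi_1(C)$. It commutes elementwise with $tHt$. If $H$ contained a transposition, this would force $H=\{1,t\}$, and the action would not be transitive. So $H=\mathbb Z_3$, and the action is the one in Example \ref{example}.
\end{proof}

\section{Surfaces with one twisted form}\label{one}

In the next two propositions we assume $k=1$, say $Z=\{z\}$. By Corollary \ref{cases} we have $2z\neq0$.

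\begin{prop}\label{pencil}
The point $z$ has order $3$, $4$ or $6$, and $S$ has a fibration as in Theorem \ref{main}(3).
\end{prop}
\begin{proof}
The first cohomology of the unitary local system attached to a torsion point $p$ has dimension $m(p)+m(-p)$. This number is invariant under Galois conjugation. So $\pm z$ are the only generators of $\langle z\rangle$, which gives the order.

Let $\widetilde S\to S$ be the cyclic cover defined by $z$, with group $G$. Then $H^0(\Omega^1_{\widetilde S})=V\oplus\mathbb C\alpha$, and $G$ acts on $\alpha$ by a faithful character. Divide $\Alb(\widetilde S)$ by the abelian surface on which the linear part of the action is trivial. We get an equivariant map from $\widetilde S$ onto an elliptic curve. Let $\widetilde S\to C$ be its Stein factorization.

The space $H^0(\omega_C)$ is $G$-stable, contains $\alpha$, and meets $V$ trivially. So $C$ is an elliptic curve, and $G$ acts faithfully on $H^0(\omega_C)$. Hence $C\to C/G=\mathbb P^1$ has three branch points, of orders $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. As $\widetilde S\to S$ is \'etale, these orders divide the multiplicities of the corresponding fibers of $S\to\mathbb P^1$.
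\end{proof}

\begin{prop}\label{bound}
We have $d\leq162$.
\end{prop}
\begin{proof}
We may assume $d\geq3$, so that $\cM$ is locally free. Take $L$ symmetric as in Section \ref{symmetry}, with $\iota^*f_z=f_{-z}$. Inside $F^\vee$ we have the subbundles $\cM^\vee=\ker f_z$ and $\iota^*\cM^\vee=\ker f_{-z}$.

Consider pairs $(Q,T)$ on a vector bundle, where $Q$ is a symmetric bilinear form, $T(x,y)\in\Omega^1_A$ is $\cO_A$-linear in $x$, and $T(x,y)+T(y,x)=dQ(x,y)$. On $F^\vee$ such pairs form an extension of $\Sym^2F$ by $\bigwedge^2F\otimes\Omega^1_A$. By Lemma \ref{even}, every global pair on $F^\vee$ is $\iota$-invariant. By \eqref{sym} and \eqref{alt}, and since $2z\neq0$, all sections of $\Sym^2\cM$ and $\bigwedge^2\cM$ lift. Also $H^1(\bigwedge^2F)=0$. So the pair $(\Tr(xy),\Tr(x\,dy))$ on $\cM^\vee$ extends to an invariant pair $(Q,T)$ on $F^\vee$.

Work near a general point of $A$. If $x$ is a flat section of $\cM^\vee$, then $T(\cdot,x)$ vanishes on $\cM^\vee$. So $T(\cdot,x)=\nu(x)f_z$ for a one-form $\nu(x)=\nu_1(x)\omega_1+\nu_2(x)\omega_2$. Put $s=f_{-z}|_{\cM^\vee}$, and let $\nu',s'$ be the pull-backs of $\nu,s$ under $\iota$. For a flat section $x'$ of $\iota^*\cM^\vee$, invariance gives
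\begin{equation}\label{identity}
dQ(x,x')=\nu(x)s'(x')+\nu'(x')s(x).
\end{equation}
Apply the exterior derivative. At a point where $s(x)=s'(x')=0$ we obtain
\begin{equation}\label{orthogonal}
\nu(x)\wedge ds'(x')+\nu'(x')\wedge ds(x)=0.
\end{equation}
So the image of $\ker s$ under $(ds,\nu)$ and the image of $\ker s'$ under $(ds',\nu')$ are orthogonal for a nondegenerate form on $V\oplus V$. They have the same dimension, which is therefore at most $2$. Let $\partial_1,\partial_2$ be the basis dual to $\omega_1,\omega_2$. We conclude that the five functionals $s,\partial_1s,\partial_2s,\nu_1,\nu_2$ on $\cM^\vee$ have generic rank $\rho\leq3$.

Evaluate these functionals on the trace-free part of the idempotent of a sheet of $a$. This is a rational section of $a^*\cM^\vee$ with poles bounded by $R=\operatorname{div}(r)$, and each $r\partial_j$ is a regular vector field on $S$. So we get five rational sections of $\cO_S(-z)$, with poles bounded by $3R$ away from the contracted curves. Their values on a general fiber of $a$ span a $\rho$-dimensional subspace of $\mathbb C^5$. This defines a rational map $\psi\colon A\dashrightarrow\mathrm{Gr}(\rho,5)$.

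We claim that $\psi$ is not constant. As a rational section of $\cO_S(-z)$, the section $s$ has a zero or a pole along a curve that is not contracted. Differentiating along any $0\neq v\in V^\vee$ lowers its order there. So $s,\partial_1s,\partial_2s$ are linearly independent over $\mathbb C$.

If $\psi$ were constant, we would thus have $\rho=3$ and $\nu=\lambda(ds)+s\omega$, with constant $\lambda\in\mathrm{End}(V)$ and $\omega\in V$. By \eqref{orthogonal}, $\lambda$ is a scalar. Since $\iota^*\omega=-\omega$, equation \eqref{identity} shows that $Q-\lambda ss'$ is a flat pairing between $\mathbb V$ and $\iota^*\mathbb V$. It is nonzero, because $Q$ is nondegenerate on $\cM^\vee$ and $\cM^\vee\cap\iota^*\cM^\vee\neq0$. As $\mathbb V$ is irreducible and self-dual, $\iota^*\mathbb V\cong\mathbb V$. The bundle $\cM^\vee$ is the canonical extension of $\mathbb V$, so $\iota^*\cM\cong\cM$ and $Z=-Z$. This contradiction proves the claim.

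Let $Y$ be the class on $A$ of the linear system without fixed part defined by $\psi$ and the Pl\"ucker embedding. Then $Y^2\geq4$, because $Y$ moves and $A$ is simple. On the Galois closure of $a$, the Pl\"ucker coordinates are the minors formed from $\rho$ sheets. Their poles are bounded by the sum of the $\rho$ corresponding pull-backs of $3R$. Pushing forward to $A$, we see that $\frac{3\rho}{d}a_*K-Y$ is numerically equivalent to an effective $\mathbb Q$-divisor. Since $(a_*K)^2=8\delta=8d$, we get $4\leq Y^2\leq648/d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}]
By Corollary \ref{cases}, $k\neq0$. If $k=1$, we are in case (2) by Propositions \ref{pencil} and \ref{bound}. If $k\geq2$, then $Z=\{u,-u\}$ and $S$ is a PP7 surface, by Theorems \ref{opposite} and \ref{identification}. The \'etale triple cover $\Sym^2\widetilde C\to S$ is pulled back from $A$ and has irregularity $4$. So $u$ has order $3$.
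\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $S$ has no irrational pencil, apply Theorem \ref{precise}. Otherwise $S$ has a fibration with base of genus $b\geq1$ and fibers of genus $g\geq2$. Arakelov's inequality $K_S^2\geq8(g-1)(b-1)$ (see the appendix of \cite{D}) forces $b=1$.
\end{proof}

\end{document}
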